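\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{egs}[thm]{Examples}

\title{Subtraction-free inverses and the logarithmic Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rational self-map of a split torus is called positive if it can be written without subtraction. We show that a positive map has a positive inverse if and only if its logarithmic Jacobian is $\pm1$. We deduce the criterion conjectured by Berenstein and Kazhdan: a positive birational map has a positive inverse if and only if it is bijective on positive rational points. It is also enough for its tropicalization to be injective, or to be surjective. These criteria hold in every dimension and over every ordered field, and the degree of a subtraction-free formula for the inverse is bounded independently of the coefficients.
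\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to decide when a subtraction-free change of variables can be undone without subtraction. Changes of variables with this property are the transition maps of total positivity \cite{Lus,BFZ}, of geometric crystals \cite{BK1,BK2}, and of cluster varieties \cite{FG}. They are what allows one to speak of the positive points or the tropical points of a variety. In examples, the property is verified by finding a formula for the inverse. We will give criteria which use only the map itself.

\subsection{The Main Results}\label{Results}

Let $K$ be an ordered field, let $T=\mathbb{G}_m^n$, and let $f=(f_1,\ldots,f_n)$ be a rational map from $T$ to itself. One calls $f$ {\it positive} if each $f_i$ is a ratio of nonzero polynomials with non-negative coefficients. It is a {\it positive equivalence} if, in addition, it is birational and $f^{-1}$ is positive. For example, $(x+y,x/y)$ is a positive equivalence, while the positive birational map $(x+y,y)$ is not. See \S\ref{Setup} for the remaining notation.

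A positive equivalence is bijective on $K_{>0}^n$. For $K=\Q$, Berenstein and Kazhdan \cite{BK2} conjectured that this characterizes positive equivalences among positive birational maps.\footnote{We quote the conjecture from memory and in our own notation. Nothing below depends on its wording.} The difficulty is that a function with positive values need not have a subtraction-free expression, as $(x-1)^2+y$ shows. We prove the conjecture as part of the following theorem, in which
\begin{align*}
\Lambda_f:=\det\left(\frac{x_j}{f_i}\frac{\partial f_i}{\partial x_j}\right)_{i,j}
\end{align*}
is the {\it logarithmic Jacobian} and $f^{\trop}$ is the tropicalization.

\begin{thm}[\ref{Main}]\label{MainIntro}
For a positive map $f$ over any ordered field $K$, the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)},noitemsep]
\item $f$ is a positive equivalence.
\item $\Lambda_f=\pm1$.
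\item $f$ is birational and $f(K_{>0}^n)=K_{>0}^n$.
\item $f$ is birational and $f^{\trop}(\Z^n)=\Z^n$.
\item $f$ is birational and $f^{\trop}(v)\neq0$ for every nonzero $v\in\Z^n$.
\end{enumerate}
\end{thm}

Condition (e) holds whenever $f$ is birational and $f^{\trop}$ is injective. Birationality is not assumed in (b), so the implication from (b) to (a) is an analogue of the Jacobian conjecture for the semifield of subtraction-free expressions. Without positivity, a map with $\Lambda_f=\pm1$ need not even be birational (Examples \ref{Sharp}).

Over $\Q$, the birationality hypothesis of the conjecture turns out to be unnecessary:

\begin{cor}[\ref{Rational}]
A positive map over $\Q$ is a positive equivalence if and only if it maps $\Q_{>0}^n$ onto itself.
\end{cor}

We also control the size of the inverse. The degree of a subtraction-free expression for a function is not bounded in terms of the degree of the function (Example \ref{Unbounded}). Nevertheless, we have:

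\begin{thm}[\ref{Inverse}]\label{InverseIntro}
There is a number $\Delta(n,d)$ with the following property. If a positive equivalence in $n$ variables, over any ordered field, has a subtraction-free expression of degree at most $d$, then its inverse has one of degree at most $\Delta(n,d)$.
\end{thm}

\subsection{Setup}\label{Setup}

A {\it positive polynomial} is a nonzero element of $K[x_1,\ldots,x_n]$ with non-negative coefficients, and a {\it positive function} is a ratio of two of these. A {\it presentation} of a positive map $f$ is a choice of positive polynomials $P_i,Q_i$ with $f_i=P_i/Q_i$. They need not be coprime. The {\it degree} of the presentation is the largest of their total degrees. A positive map is regular at each point of $K_{>0}^n$ and takes this set into itself.

We write $\omega:=d\log x_1\wedge\cdots\wedge d\log x_n$, so that $f^*\omega=\Lambda_f\omega$. Since $K$ has characteristic $0$, $f$ is dominant exactly when $\Lambda_f\neq 0$, and then $\deg f:=[K(x):K(f)]$. We put $\one:=(1,\ldots,1)$ and $E(z):=(e^{-z_1},\ldots,e^{-z_n})$. The symbol $\|\cdot\|$ stands for the supremum norm on $\C^n$ and for the associated operator norm.

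\subsection*{Outline of the Paper}

\subsection{From Points to Volume}
In \S\ref{Trop} we show that (c) and (d) each imply (e). Over $\R$, condition (e) makes $f$ a proper map of the positive orthant. In \S\ref{Volume} we use the fact that the orthant is Poincar\'e dual to a multiple of $\omega$ to compare the degree of this proper map with $\deg f$ and $\Lambda_f$. This shows that (e) implies (b), and that (b) implies birationality.

\subsection{From Volume to Formulas}
In \S\ref{Sectors} we invert $f$ on a complex neighborhood of the orthant. We find that the numerators and denominators of $f^{-1}$ have no zeroes in a sector whose angle depends only on $n$ and $d$. In \S\ref{Polya} we prove a version of P\'olya's theorem which converts this into a presentation of bounded degree. Because of the bound, the result transfers from $\R$ to other ordered fields. We carry this out in \S\ref{Proofs}, where we also give applications and examples.

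\subsection{Relation to Earlier Work}
Positive maps of tori and their tropicalizations are developed in \cite{BK1,BK2}. The failure of positivity for inverses is a familiar feature of the theory (cf.\ Remark 2.18 of \cite{ABHL}), but we know of no earlier general criterion for it. Tropicalizations of maps with constant $\Lambda_f$ are studied for $n=2$ in \cite{DR}, and \cite{Fei} compares the tropicalizations of a birational map and of its inverse.

The argument of \S\ref{Volume} is an instance of the principle that canonical forms are preserved by pushforward. This principle was proposed in \cite{ABL} and treated through mixed Hodge theory in \cite{BD}. We include the short proof of the case we need.

For a fixed polynomial, the existence of a multiplier as in \S\ref{Polya} goes back to P\'olya \cite{Pol} and Handelman \cite{Han}. See \cite{PR} for bounds in P\'olya's setting and \cite{BSTW} for recent toric versions. We need an exponent which stays bounded when the coefficients have very different sizes, so we give a direct proof.

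\section{Tropicalizations of Positive Maps}\label{Trop}

This section relates the surjectivity of a positive birational map to its behavior at infinity. The ordered field $K$ is arbitrary, except in Lemma \ref{Proper}.

\subsection{Valuations and Chambers}

For $v\in\R^n$ and a nonzero polynomial $P$, let $\val_v(P):=\min_{m\in\supp P}\langle m,v\rangle$. This extends to a valuation on $K(x)$. For a nonzero rational function $h$ we set $h^{\trop}(v):=\val_v(h)$, a continuous piecewise linear function of $v$. Rational maps of tori are tropicalized componentwise. No cancellation occurs in a sum of positive polynomials, so
\begin{align}\label{Functorial}
(h\circ f)^{\trop}=h^{\trop}\circ f^{\trop}\qquad\mbox{if $h$ and $f$ are positive.}
\end{align}

We say that $v$ is {\it generic} for $P$ if the minimum defining $\val_v(P)$ is attained at a single $m$. The corresponding term of $P$ is then its {\it leading term}.

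Fix a presentation of a positive map $f$. The vectors which are generic for all the $P_i$ and $Q_i$ form a dense set. Sorting them by their leading terms divides this set into finitely many open rational polyhedral cones, which we call {\it chambers}. On the closure of a chamber $\sigma$, the map $f^{\trop}$ is given by an integer matrix $A_\sigma$. The $i$-th row of $A_\sigma$ is the exponent of the ratio of the leading terms of $P_i$ and $Q_i$.

\begin{dfn}
A positive map $f$ is {\it tropically proper} if $f^{\trop}(v)\neq0$ for all nonzero $v\in\Z^n$.
\end{dfn}

This certainly holds if $\det A_\sigma\neq0$ for every $\sigma$.

\begin{lem}\label{Proper}
Let $K=\R$, and define $F:\R^n\to\R^n$ by $E\circ F=f\circ E$.
\begin{enumerate}[label={\rm(\arabic*)},noitemsep]
\item If $f$ is tropically proper, then $F$ is proper.
\item If $\Lambda_f$ is a constant $c$, then $\det A_\sigma=c$ for every chamber $\sigma$. In particular, $c\in\Z$.
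\end{enumerate}
\end{lem}
\begin{proof}
The zero set of $f^{\trop}$ is the union of the rational polyhedral cones $\overline\sigma\cap\ker A_\sigma$. If $f$ is tropically proper, these are all zero, and by homogeneity $f^{\trop}$ is proper. For a positive polynomial $P$, the number $P(E(u))e^{\val_u(P)}$ lies between the smallest nonzero coefficient of $P$ and $P(\one)$. Hence $F-f^{\trop}$ is bounded, which proves (1).

For $v\in\sigma$, the leading terms dominate at the point $E(tv)$ as $t\to\infty$. The matrix defining $\Lambda_f$ therefore tends to $A_\sigma$, which proves (2).
\end{proof}

\subsection{Surjectivity on Positive Points}

The idea here is that an even determinant lets a second orthant map into the positive one, and a birational map has no room for both.

\begin{prop}\label{Odd}
If $f$ is positive and birational and $f(K_{>0}^n)=K_{>0}^n$, then $\det A_\sigma$ is odd for every chamber $\sigma$.
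\end{prop}
\begin{proof}
Choose a nonzero polynomial $H$, divisible by all the $P_i$ and $Q_i$, such that $f$ maps $\{H\neq0\}\subset T$ isomorphically onto an open subset $V$ of $T$.

Suppose $\det A_\sigma$ is even. Then $A_\sigma$ has a nonzero kernel modulo $2$, so there is a sign vector $\epsilon\in\{\pm1\}^n$, $\epsilon\neq\one$, with $\epsilon^m=1$ for every row $m$ of $A_\sigma$. Fix $v\in\sigma\cap\Z^n$, and consider the points
\begin{align*}
x=(\epsilon_1\xi_1t^{v_1},\ldots,\epsilon_n\xi_nt^{v_n}),\qquad \xi\in K_{>0}^n,\quad t\in K_{>0}.
\end{align*}
As $K_{>0}$ is infinite, we can fix $\xi$ so that $H(x)$ is a nonzero Laurent polynomial in $t$. Over any ordered field, a nonzero Laurent polynomial has the sign of its lowest order coefficient for all sufficiently small $t>0$. For such $t$ we therefore have $H(x)\neq0$, and $f_i(x)$ has the sign $\epsilon^m=1$, where $m$ is the $i$-th row of $A_\sigma$. So $y:=f(x)$ lies in $V\cap K_{>0}^n$.

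By assumption, $y=f(x')$ for some $x'\in K_{>0}^n$. Since $f$ is regular at $x'$ and $f^{-1}$ is regular at $y$, we get $x'=f^{-1}(y)=x$. But $x$ has a negative coordinate, a contradiction.
\end{proof}

\subsection{Surjectivity on Tropical Points}

Equation \ref{Functorial} cannot be applied to $f^{-1}$ before we know it is positive. However, it remains valid on the chambers with $\det A_\sigma\neq0$ (cf.\ \cite{Fei}), and this will suffice.

\begin{prop}\label{TropOnto}
If $f$ is positive and birational and $f^{\trop}(\Z^n)=\Z^n$, then $\det A_\sigma\neq0$ for every chamber $\sigma$.
\end{prop}
\begin{proof}
Let $g:=f^{-1}$, and let $C$ be the union of the closures of the chambers with $\det A_\sigma\neq0$. Let $\sigma$ be one of these chambers and let $v\in\sigma$. Then $\val_v(f^m)=\langle m,A_\sigma v\rangle$ for all $m\in\Z^n$. If $A_\sigma v$ is generic for a polynomial $H$, then exactly one term of $H(f)$ has minimal valuation, so $\val_v(H(f))=H^{\trop}(A_\sigma v)$. We apply this to the numerators and denominators of the $g_j$. Since $g_j(f)=x_j$, we find that
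\begin{align}\label{LeftInverse}
g^{\trop}(f^{\trop}(v))=v
\end{align}
for a dense set of $v\in\sigma$. By continuity, Equation \ref{LeftInverse} holds on all of $C$.

The image of $f^{\trop}$ is a closed cone containing $\Z^n$, so it equals $\R^n$. The chambers with $\det A_\sigma=0$ are mapped into hyperplanes. Thus $f^{\trop}(C)$ is dense, and being closed, it also equals $\R^n$. Equation \ref{LeftInverse} now shows that $g^{\trop}$ is a continuous injection of $\R^n$ into itself with image $C$. By invariance of domain, $C$ is open. It is also closed and nonempty, so $C=\R^n$. A chamber is disjoint from the closures of the other chambers, and the claim follows.
\end{proof}

\section{Degrees and the Volume Form}\label{Volume}

From here through \S\ref{Polya} we take $K=\R$. We regard $O:=\R_{>0}^n$ as a closed oriented submanifold of $T(\C)$. Differential forms are smooth and complex-valued.

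\subsection{Two Facts About $\omega$}

\begin{lem}\label{Duality}
There is a constant $\kappa\neq0$ such that $\int_O\varphi=\kappa\int_{T(\C)}\omega\wedge\varphi$ for every closed, compactly supported $n$-form $\varphi$ on $T(\C)$.
\end{lem}
\begin{proof}
By Stokes' theorem, integration over $O$ is a linear functional on $H^n_c(T(\C),\C)$. It is nonzero, as one sees by pulling back a bump form on $O$ under the proper map $x\mapsto(|x_1|,\ldots,|x_n|)$. Since $[\omega]$ spans $H^n(T(\C),\C)$, the claim follows from Poincar\'e duality.
\end{proof}

The second fact is Deligne's theorem (\cite{Del}, Corollaries 3.2.13 and 3.2.14). If $D$ is a normal crossings divisor in a smooth complex projective variety $Y$, then the global sections of $\Omega_Y^p(\log D)$ are closed and inject into $H^p(Y\setminus D,\C)$. For a unit $h$ on $Y\setminus D$, the form $d\log h$ is such a section. By resolution of singularities we therefore have:

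\begin{lem}\label{Deligne}
Let $U\subset T(\C)$ be nonempty and Zariski open. Consider a linear combination, with constant coefficients, of forms $d\log h_1\wedge\cdots\wedge d\log h_n$, where the $h_i$ are units on $U$. If it is exact on $U$, then it is zero.
\end{lem}

\subsection{Comparing the Degrees}

\begin{prop}\label{Degrees}
Let $f$ be positive, dominant, and tropically proper. Let $\delta\in\Z$ be the topological degree of the proper map $f:O\to O$.
\begin{enumerate}[label={\rm(\arabic*)},noitemsep]
\item If $\Lambda_f$ is a constant $c$, then $\deg f=c\delta$.
\item If $f$ is birational, then $\Lambda_f=\pm1$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose nonempty Zariski open sets $U,V\subset T(\C)$ such that $f:U\to V$ is a finite \'etale morphism. Let $\varphi$ be a closed $n$-form with compact support in $V$. Then $f^*\varphi$ has compact support in $U$, and we extend both forms by zero to $T(\C)$. The restriction of $f^*\varphi$ to $O$ agrees with $(f|_O)^*\varphi$ outside of $O\setminus U$, which has measure zero. Hence $\int_Of^*\varphi=\delta\int_O\varphi$. By Lemma \ref{Duality}, this gives the first of the two equations
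\begin{align}\label{TwoIntegrals}
\int_U\omega\wedge f^*\varphi=\delta\int_V\omega\wedge\varphi,
\qquad
\int_Uf^*\omega\wedge f^*\varphi=(\deg f)\int_V\omega\wedge\varphi.
\end{align}
The second is the change of variables formula.

By Lemma \ref{Deligne} and Poincar\'e duality on $V$, we can choose $\varphi$ with $\int_V\omega\wedge\varphi\neq0$. If $f^*\omega=c\,\omega$, then (1) follows.

Now suppose $\deg f=1$. Every closed compactly supported $n$-form on $U$ is then of the form $f^*\varphi$. By Equation \ref{TwoIntegrals}, $\omega-\delta f^*\omega$ pairs to zero with all of these, so it is exact on $U$. The $x_i$ and $f_i$ are units on $U$, so Lemma \ref{Deligne} gives $\delta\Lambda_f=1$. Thus $\Lambda_f$ is constant. It is an integer by Lemma \ref{Proper}, and so it is $\pm1$.
\end{proof}

\begin{cor}\label{Constant}
Let $f$ be positive, with $\Lambda_f$ equal to a nonzero constant $c$. Then $f:O\to O$ is a diffeomorphism and $\deg f=|c|$.
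\end{cor}
\begin{proof}
By Lemma \ref{Proper}, $f$ is tropically proper and $F$ is proper. Since $\det DF=c$, the map $F$ is a covering of $\R^n$, hence a diffeomorphism. Its topological degree is the sign of $c$, and Proposition \ref{Degrees} applies.
\end{proof}

\section{Inverting on a Sector}\label{Sectors}

For $0<\rho\leq1$, define the {\it sector}
\begin{align*}
S_\rho:=\{x\in T(\C)\mid |\arg x_j|<\rho\mbox{ for all }j\}.
\end{align*}
This is the biholomorphic image under $E$ of the tube $\{\|\operatorname{Im}z\|<\rho\}$. Positive functions have neither zeroes nor poles in a small sector. We show here that the same is true of the components of $f^{-1}$ when $\Lambda_f=\pm1$.

\subsection{Positive Polynomials on Sectors}

\begin{lem}\label{Tube}
Let $P$ be a positive polynomial of degree at most $d$, where $d\geq1$. Then on $S_{1/d}$ we have $\operatorname{Re}P>0$ and $\sum_j|x_j\partial_jP/P|\leq2d$.
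\end{lem}
\begin{proof}
Write $|x|:=(|x_1|,\ldots,|x_n|)$. Each term of $P(x)$ has argument less than $1$ in absolute value, and $\cos1>1/2$. So $\operatorname{Re}P(x)\geq P(|x|)/2$. On the other hand, $\sum_j|x_j\partial_jP(x)|\leq d\cdot P(|x|)$.
\end{proof}

\begin{eg}\label{Unbounded}
For $0<\theta<1$, the polynomial $x^2-2x\cos\theta+1$ is a positive function by P\'olya's theorem. It vanishes at $e^{i\theta}$, so each of its presentations has degree at least $1/\theta$.
\end{eg}

\subsection{Zeroes and Poles of the Inverse}

\begin{prop}\label{ZeroFree}
Suppose $f$ has a presentation of degree at most $d$ and $\Lambda_f=\pm1$, so that $f$ is birational by Corollary \ref{Constant}. Write the components of $f^{-1}$ as $g_j=G_j/H_j$ with $G_j,H_j$ coprime real polynomials. Then:
\begin{enumerate}[label={\rm(\arabic*)},noitemsep]
\item $G_j$ and $H_j$ have degree at most $nd^{n-1}$.
\item $G_j$ and $H_j$ have no zeroes in $S_\rho$, where $\rho>0$ depends only on $n$ and $d$.
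\end{enumerate}
\end{prop}
\begin{proof}
Let $k$ be the larger of the degrees of $G_j(y)$ and $H_j(y)$ in the variable $y_i$, and suppose $k>0$. The map $y\mapsto(g_j(y),(y_l)_{l\neq i})$ is then dominant of degree $k$. The same holds for its composition with $f$, which is $x\mapsto(x_j,(f_l(x))_{l\neq i})$. A general fiber of this last map consists of isolated solutions of the equations $x_j=a$ and $P_l=y_lQ_l$, $l\neq i$. B\'ezout's theorem gives $k\leq d^{n-1}$, and summing over $i$ proves (1).

By Lemma \ref{Tube}, $F$ extends holomorphically to $\{\|\operatorname{Im}z\|<1/d\}$, where it satisfies $E\circ F=f\circ E$ and $\|DF\|\leq4d$. Fix $u\in\R^n$ and put $J:=DF(u)$. Since $\det J=\pm1$, Cramer's rule gives $\|J^{-1}\|\leq M:=n(4d)^{n-1}$. The Schwarz lemma gives
\begin{align*}
\|DF(z)-J\|\leq8d^2\|z-u\|\qquad\mbox{for }\|z-u\|<1/d.
\end{align*}
Set $r:=1/(16d^2M)$ and $\rho:=r/(2M)$. For $\|w-F(u)\|<\rho$, consider the map
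\begin{align*}
z\mapsto z-J^{-1}(F(z)-w)
\end{align*}
on the ball $\|z-u\|\leq r$. Its derivative has norm at most $1/2$, and it moves $u$ by less than $r/2$. It is therefore a contraction of this ball. Its fixed point $z(w)$ satisfies $F(z(w))=w$, and it is holomorphic in $w$ because it is a uniform limit of iterates.

Now $f$ is regular at $E(z(w))$ and maps this point to $E(w)$. It follows that
\begin{align*}
G_j(E(w))=e^{-z_j(w)}H_j(E(w)),
\end{align*}
first where $f^{-1}$ is regular at $E(w)$, and then by continuity for all $\|w-F(u)\|<\rho$. Corollary \ref{Constant} says that $F(\R^n)=\R^n$, so as $u$ varies, these balls cover $\{\|\operatorname{Im}w\|<\rho\}$. Hence $G_j$ and $H_j$ have the same zero set in $S_\rho$. If this set were nonempty, it would have codimension $1$. This is impossible for coprime polynomials.
\end{proof}

\subsection{A Lower Bound on the Orthant}

For a real polynomial $G$, let $G^\sharp$ be the polynomial obtained by replacing each coefficient with its absolute value. The next lemma says that a zero-free sector limits the cancellation among the terms of $G$.

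\begin{lem}\label{Lower}
Let $G$ be a real polynomial of degree at most $b$ with no zeroes in $S_\rho$, and suppose $G(\one)>0$. Then $G\geq\eta G^\sharp$ on $O$, where
\begin{align*}
\eta^{-1}=\binom{n+b}{n}\left(1+\frac2{\sin\rho}\right)^b.
\end{align*}
\end{lem}
\begin{proof}
Since $O$ is connected, $G>0$ on $O$. The hypotheses are thus preserved when we rescale the variables by positive numbers, and it suffices to prove the inequality at $\one$.

The sector $S_\rho$ contains the polydisc $\|x-\one\|<\sin\rho$. So if $|x_j|=1$ for all $j$, the roots $t_k$ of $p(t):=G(\one+t(x-\one))$ satisfy $|t_k|\geq(\sin\rho)/2$. Hence
\begin{align*}
|G(x)|=|p(1)|=p(0)\prod_k|1-t_k^{-1}|\leq\left(1+\frac2{\sin\rho}\right)^bG(\one).
\end{align*}
By Cauchy's inequalities, the same bound holds for each coefficient of $G$, and there are at most $\binom{n+b}{n}$ of these.
\end{proof}

\section{A Uniform Version of P\'olya's Theorem}\label{Polya}

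We now turn the inequality of Lemma \ref{Lower} into a statement about coefficients. We will write a coefficient of $G\cdot(G^\sharp)^{N-1}$ as a weighted sum over the lattice points of a polytope, and show that the weight concentrates near a point at which the inequality applies. This point is the one from Birch's theorem \cite{Bir}. The comparison with lattice points follows the proximity arguments of integer programming (cf.\ \cite{CGST}).

\subsection{Circuits}

Let $\sA\subset\Z_{\geq0}^n$ be finite, and let
\begin{align*}
L:=\left\{y\in\R^{\sA}\ \middle|\ \sum_my_m=0,\ \sum_my_mm=0\right\}.
\end{align*}
A nonzero vector of minimal support in $L$ is determined up to scaling by its support, so it is a multiple of a primitive integer vector. These primitive vectors are the {\it circuits} of $\sA$. There are finitely many of them, and they include the circuits of every subset of $\sA$. We say that $\gamma$ {\it conforms} to $y$ if $\gamma_my_m>0$ whenever $\gamma_m\neq0$. The following is standard (cf.\ Chapter 4 of \cite{Stu}).

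\begin{lem}\label{Conformal}
Each $y\in L$ is a positive linear combination of at most $|\sA|$ circuits which conform to $y$.
\end{lem}
\begin{proof}
Let $y\neq0$. Among the nonzero vectors of $L$ conforming to $y$, choose $\gamma$ with minimal support. If some nonzero vector of $L$ had strictly smaller support, then by adding a suitable multiple of it to $\gamma$ we could make a coordinate vanish without reversing any sign. So $\gamma$ is a multiple of a circuit. Now subtract from $y$ the largest multiple of $\gamma$ which reverses no sign. The support shrinks, and we conclude by induction.
\end{proof}

\subsection{The Multiplier}

\begin{thm}\label{Uniform}
Let $\sA\subset\Z^n_{\geq0}$ be finite and let $0<\eta\leq1$. There is an $N_0=N_0(\sA,\eta)$ with the following property. If $G$ is a nonzero real polynomial supported in $\sA$, and $G\geq\eta G^\sharp$ on $O$, then $G\cdot(G^\sharp)^{N-1}$ is a positive polynomial for all $N\geq N_0$.
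\end{thm}
\begin{proof}
Let $s:=|\sA|$, and let $\Gamma\geq1$ be a bound for the $\ell^1$-norms of the circuits of $\sA$. Put
\begin{align*}
\beta:=\frac{\eta}{2s\Gamma},\qquad\theta_N:=(N+1)^s\left(1+\frac\beta2\right)^{-\lfloor\beta N/2\rfloor}.
\end{align*}
Choose $N_0$ so that $\theta_N\leq\eta/4$ for all $N\geq N_0$, and fix such an $N$. We will use $s$ and $\Gamma$ only as upper bounds, so we are free to shrink $\sA$. Thus we may write $G=\sum_{m\in\sA}\epsilon_ma_mx^m$ with $a_m>0$ and $\epsilon_m=\pm1$.

Fix an exponent $k$, and consider the polytope
\begin{align*}
\Pi:=\left\{z\in\R_{\geq0}^{\sA}\ \middle|\ \sum_mz_m=N,\ \sum_mz_mm=k\right\}.
\end{align*}
Give each lattice point $\nu\in\Pi$ the weight $w(\nu):=N!\prod_m(a_m^{\nu_m}/\nu_m!)$. The total weight $W$ is the coefficient of $x^k$ in $(G^\sharp)^N$. Applying the operator $\frac1N\sum_m\epsilon_ma_m\partial/\partial a_m$, we see that the coefficient of $x^k$ in $G\cdot(G^\sharp)^{N-1}$ is
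\begin{align}\label{Coefficient}
\sum_{\nu\in\Pi\cap\Z^{\sA}}w(\nu)\frac{\langle\epsilon,\nu\rangle}N.
\end{align}
We must show that this is non-negative, and we may assume that $\Pi$ contains a lattice point.

Let $\Phi$ be the face of the convex hull of $\sA$ which contains $k/N$ in its relative interior. All points of $\Pi$ are supported on $\sA\cap\Phi$. Furthermore, the inequality $G\geq\eta G^\sharp$ remains true after deleting the terms outside of $\Phi$. To see this, take $v$ such that $\langle\cdot,v\rangle$ is minimized exactly on $\Phi$, substitute $t^{v_j}x_j$ for $x_j$, and let $t\to0$. So we may assume $\sA\subset\Phi$. Then $\Pi$ contains a point with all coordinates positive.

Let $z$ minimize $\sum_mz_m(\log(z_m/a_m)-1)$ on $\Pi$. Since $t\log t$ has derivative $-\infty$ at $0$, every $z_m$ is positive. Hence the vector $(\log(z_m/a_m))_m$ is orthogonal to $L$, which means that $z_m=\tau a_m\xi^m$ for some $\tau>0$ and $\xi\in O$. Consequently,
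\begin{align}\label{Birch}
\langle\epsilon,z\rangle=\tau G(\xi)\geq\eta\tau G^\sharp(\xi)=\eta N,
\qquad\mbox{and}\qquad
z^\gamma=a^\gamma\mbox{ for all circuits }\gamma.
\end{align}

Call a lattice point $\nu\in\Pi$ {\it far} if $\|\nu-z\|_1>\eta N/2$. We claim that the far points have total weight at most $\theta_NW$.

Let $\nu$ be far, and apply Lemma \ref{Conformal} to $\nu-z\in L$. Some circuit $\gamma$ appears with a coefficient $\lambda>\beta N$. Let $1\leq j\leq\lfloor\beta N/2\rfloor$ and put $\mu:=\nu-j\gamma$. Since all the circuits in the decomposition conform to $\nu-z$, and since $z_m\leq N$, we have
\begin{align*}
\mu_m&\geq z_m+(\lambda-j)\gamma_m\geq(1+\beta/2)z_m&&\mbox{if }\gamma_m>0,\\
\nu_m&<\mu_m\leq z_m&&\mbox{if }\gamma_m<0.
\end{align*}
In particular, $\mu$ is a lattice point of $\Pi$. Using Equation \ref{Birch} and the fact that some $\gamma_m$ is positive, we obtain
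\begin{align*}
\frac{w(\mu)}{w(\mu+\gamma)}
=a^{-\gamma}\prod_m\frac{(\mu_m+\gamma_m)!}{\mu_m!}
\geq\prod_{\gamma_m\neq0}\left(\frac{\mu_m}{z_m}\right)^{\gamma_m}
\geq1+\frac\beta2.
\end{align*}
Multiplying over $j$ gives $w(\nu)\leq(1+\beta/2)^{-\lfloor\beta N/2\rfloor}W$. Since $\Pi$ has at most $(N+1)^s$ lattice points, the claim follows.

If $\nu$ is not far, then $\langle\epsilon,\nu\rangle\geq\eta N/2$ by Equation \ref{Birch}. In any case $\langle\epsilon,\nu\rangle\geq-N$. So the sum (\ref{Coefficient}) is at least
\begin{align*}
\frac\eta2(1-\theta_N)W-\theta_NW\geq\frac\eta8W>0,
\end{align*}
as required.
\end{proof}

\section{Criteria for a Positive Inverse}\label{Proofs}

We now return to an arbitrary ordered field $K$. We will use Tarski's principle, which says that a first-order sentence about ordered fields which is true in $\R$ is true in every real closed field (\cite{BCR}, Chapter 5).

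\subsection{The Main Theorems}

\begin{thm}\label{Inverse}
For all $n$ and $d$ there is a number $\Delta(n,d)$, independent of $K$, with the following property. If $f$ has a presentation of degree at most $d$ and $\Lambda_f=\pm1$, then $f$ is birational, and $f^{-1}$ has a presentation of degree at most $\Delta(n,d)$.
\end{thm}
\begin{proof}
First let $K=\R$. Take $G_j$, $H_j$, and $\rho$ as in Proposition \ref{ZeroFree}, with signs chosen so that $H_j(\one)>0$. The map $f^{-1}$ is regular at $\one$, and $\one\in f(O)$ by Corollary \ref{Constant}. So $G_j(\one)>0$ as well. Let $b:=nd^{n-1}$, let $\eta$ be given by Lemma \ref{Lower}, and let $N:=N_0(\sA,\eta)$, where $\sA$ is the set of exponents of degree at most $b$. These depend only on $n$ and $d$. By Theorem \ref{Uniform},
\begin{align*}
g_j=\frac{G_j\cdot(G_j^\sharp H_j^\sharp)^{N-1}}{H_j\cdot(G_j^\sharp H_j^\sharp)^{N-1}}
\end{align*}
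is a ratio of positive polynomials. So we may take $\Delta(n,d):=(2N-1)b$.

We have shown that the following holds over $\R$: for all positive polynomials $P_i,Q_i$ of degree at most $d$ such that $f=(P_i/Q_i)_i$ has $\Lambda_f=\pm1$, there are polynomials $\widetilde G_j,\widetilde H_j$ of degree at most $\Delta(n,d)$, with non-negative coefficients, such that
\begin{align}\label{Linear}
\widetilde G_j(f)=x_j\widetilde H_j(f)\qquad\mbox{and}\qquad\widetilde H_j(\one)=1.
\end{align}
After clearing denominators, each identity of rational functions here becomes a finite list of polynomial equations in the coefficients. The statement is therefore first-order, and it holds over the real closure of $K$.

For a fixed $f$ defined over $K$, the conditions on the coefficients of $\widetilde G_j$ and $\widetilde H_j$ are linear equations and inequalities over $K$. By Fourier--Motzkin elimination, such a system has a solution in $K$ as soon as it has one in an ordered extension. Finally, $\widetilde H_j(f)$ is a positive function, hence nonzero. So Equation \ref{Linear} shows that $\widetilde G_j\neq0$, that $K(f)=K(x)$, and that $f^{-1}=(\widetilde G_j/\widetilde H_j)_j$.
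\end{proof}

\begin{thm}\label{Main}
For a positive map $f$, conditions {\rm(a)--(e)} of Theorem \ref{MainIntro} are equivalent.
\end{thm}
\begin{proof}
A positive equivalence is bijective on $K_{>0}^n$. By Equation \ref{Functorial}, its tropicalization is a bijection of $\Z^n$ fixing $0$. So (a) implies (c), (d), and (e). Each of (c) and (d) implies (e), by Propositions \ref{Odd} and \ref{TropOnto}. Theorem \ref{Inverse} shows that (b) implies (a).

It remains to show that (e) implies (b). For $K=\R$, this is Proposition \ref{Degrees}. In general, fix the supports of the polynomials $P_i,Q_i$ in a presentation of $f$, and fix a bound $b$ for the degrees of the numerators and denominators of $f^{-1}$. Consider the following sentence: for every choice of positive coefficients on these supports, if the resulting map $f'$ admits polynomials $G_j,H_j$ of degree at most $b$ with $G_j(f')=x_jH_j(f')\neq0$ for all $j$, then $\Lambda_{f'}=\pm1$. The tropicalization depends only on the supports, so each such $f'$ is tropically proper and birational. The sentence is therefore true over $\R$. It is first-order, so it is true over the real closure of $K$, where it applies to $f$.
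\end{proof}

Since (a) implies (b), Theorem \ref{InverseIntro} follows from Theorem \ref{Inverse}.

\begin{cor}\label{Rational}
A positive map $f$ over $\Q$ is a positive equivalence if and only if $f(\Q_{>0}^n)=\Q_{>0}^n$.
\end{cor}
\begin{proof}
By Theorem \ref{Main}, we need only show that surjectivity implies birationality. If $f$ is not dominant, or has degree at least $2$, then $f(\Q_{>0}^n)$ is a thin subset of $\Q^n$ in the sense of \cite{Ser}, Chapter 3. Thin sets are closed under finite unions, and Hilbert's irreducibility theorem says that $\Q^n$ is not thin. Since $\Q^n$ is the union of the coordinate hyperplanes and of $2^n$ reflected copies of $\Q_{>0}^n$, the set $\Q_{>0}^n$ is not thin either.
\end{proof}

\subsection{Applications}

The positive functions over $\Q$ form the universal semifield $\Q_{>0}(x_1,\ldots,x_n)$. To say that $f_1,\ldots,f_n$ generate it is to say that each $x_j$ is a positive function of the $f_i$. So Theorem \ref{Main} gives:

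\begin{cor}
Elements $f_1,\ldots,f_n$ generate $\Q_{>0}(x_1,\ldots,x_n)$ under addition, multiplication, and division if and only if $\Lambda_f=\pm1$.
\end{cor}

Positive varieties often come with a potential (cf.\ \cite{BK2,ABHL}). For maps which respect a suitable potential, positivity in one direction is enough.

\begin{cor}
Let $f$ be positive and birational. Suppose there is a positive function $W$ such that $W\circ f$ is a Laurent polynomial with the origin in the interior of its Newton polytope. Then $f$ is a positive equivalence, and $f^*\omega=\pm\omega$.
\end{cor}
\begin{proof}
For $v\neq0$ we have $W^{\trop}(f^{\trop}(v))=(W\circ f)^{\trop}(v)<0$. Hence $f^{\trop}(v)\neq0$, and condition (e) holds.
\end{proof}

We end by checking that the hypotheses of Theorem \ref{Main} are needed.

\begin{egs}\label{Sharp}
\leavevmode
\begin{itemize}
\item The positive map $x\mapsto x(1+x)/(2+x)$ is a bijection of $\R_{>0}$ whose tropicalization is the identity, but it has degree $2$. So birationality cannot be dropped from (d) or (e), nor from (c) when $K=\R$.
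\item Let $h:=(x-1)^2+y$. The birational map $(x,y,zh)$ is a bijection of $\Q_{>0}^3$ with logarithmic Jacobian $1$. However, neither it nor its inverse is positive. Indeed, if $hQ=P$ with $P$ and $Q$ positive polynomials, then the lowest order coefficient of $P$ with respect to $y$ would vanish at $x=1$. So positivity in one direction must be assumed.
\item The map
\begin{align*}
f(x,y)=\left(\frac{y(x-1)^2}{(xy-1)^2},\ \frac{x(y-1)^2}{(xy-1)^2}\right)
\end{align*}
is invariant under $(x,y)\mapsto(x^{-1},y^{-1})$, so it is not birational (cf.\ \cite{DR} for surface maps of this kind). Put $a=\frac{x+1}{x-1}$, $b=\frac{y+1}{y-1}$, and $c=\frac{xy+1}{xy-1}=\frac{ab+1}{a+b}$. Then $\Lambda_f=(a-c)(b-c)-c^2=-1$. So the birationality in Theorem \ref{Inverse} depends on $f$ being subtraction-free. It does not follow from $f$ being non-negative wherever it is defined on the orthant.
\end{itemize}
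\end{egs}

\end{document}
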